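# Linear independence of Lerch values without determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** David, Hirata-Kohno and Kawashima proved a criterion for the linear independence, over a number field, of values of Lerch functions with several shifts at several points. We give a short, self-contained proof with the same constants and the same independence measure. We apply a difference operator to the partial sums of the series. Non-vanishing of the resulting linear forms, the main difficulty of the original proof, follows by comparing the poles of two rational functions.

## 1. Introduction

### The theorem

Let $K$ be a number field. For each place $v$, normalize $|\cdot|_v$ so that on $\mathbb Q$ it is the usual real or $p$-adic absolute value raised to the power $[K_v:\mathbb Q_v]/[K:\mathbb Q]$. The product formula then holds. For a non-zero vector $\boldsymbol y$ over $K$, put
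$$\|\boldsymbol y\|_v=\max_i|y_i|_v,\qquad H(\boldsymbol y)=\prod_v\|\boldsymbol y\|_v,\qquad h(\boldsymbol y)=\log H(\boldsymbol y).$$
The Lerch function is
$$\Phi_s(x,z)=\sum_{k\ge1}\frac{z^k}{(k+x)^s}.$$

Fix the following data:

- distinct rationals $x_1,\dots,x_d\in[0,1)$, with denominators $b_1,\dots,b_d$;
- positive integers $r_1,\dots,r_d$;
- a vector $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_m)$ of distinct non-zero elements of $K$;
- a place $v_0$, archimedean or not, and $\beta\in K$ with $\|\boldsymbol\alpha\|_{v_0}<|\beta|_{v_0}$.

Put
$$\rho=\sum_j r_j,\qquad N=\rho m,\qquad r=\max_j r_j,\qquad b=\max_j b_j,\qquad \mu_j=b_j\prod_{p\mid b_j}p^{1/(p-1)},$$
and
$$C=\sum_j r_j\log\mu_j+N\log2+\rho\log\frac{(N+1)^{N+1}}{N^N}+rbN,$$
$$\Omega=(N+1)\log\frac{|\beta|_{v_0}}{\|\boldsymbol\alpha\|_{v_0}},\qquad V=\Omega-N\,h(\boldsymbol\alpha,\beta)-C.$$

**Theorem** (David–Hirata-Kohno–Kawashima [3, Theorems 2.1 and 5.5]). *Suppose $V>0$. Then the $N+1$ elements*
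$$1,\qquad \Phi_s(x_j,\alpha_i/\beta)\qquad(1\le i\le m,\ 1\le j\le d,\ 1\le s\le r_j)$$
*of $K_{v_0}$ are linearly independent over $K$.*

*Moreover, for $0<\varepsilon<V$ there is an effectively computable $H_0$ with the following property. If $\boldsymbol\lambda=(\lambda_0,(\lambda_{ijs}))\in K^{N+1}\setminus\{0\}$ and $H(\boldsymbol\lambda)\ge H_0$, then*
$$L=\lambda_0+\sum_{i,j,s}\lambda_{ijs}\Phi_s(x_j,\alpha_i/\beta)$$
*satisfies*
$$|L|_{v_0}>e^{-\Omega}\,\|\boldsymbol\lambda\|_{v_0}\,\bigl(2H(\boldsymbol\lambda)\bigr)^{-\Omega/(V-\varepsilon)}.\tag{1}$$

**A misprint in [3].** In the arXiv version of [3], the definition of $V$ has $-N\log\|\boldsymbol\alpha\|_{v_0}$ where ours has $-(N+1)\log\|\boldsymbol\alpha\|_{v_0}$. The coefficient $N+1$ is the one that the proof there yields; see the quantity $\mathbb A$ in its Theorem 5.5. It is also the coefficient in the same authors' theorem for one shift [2, Theorem 1].

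The correction is necessary. Take $K=\mathbb Q$, $v_0=\infty$, $d=r_1=1$, $x_1=0$, $\boldsymbol\alpha=(2T,3T)$ and $\beta=4T$. Our $V$ does not depend on $T$, so the printed quantity $V+\log 3T$ is positive for large $T$. Yet $\Phi_1(0,3/4)=2\Phi_1(0,1/2)$. When $\|\boldsymbol\alpha\|_{v_0}\le1$, the printed statement follows from the theorem above.

### Previous proofs

Nikishin [10] and Hata [5] treated one rational point, and Rhin and Toffin [12] treated logarithms at several points. David, Hirata-Kohno and Kawashima proved the theorem for one shift in [2] and in general in [3]. Their proof constructs Padé approximants, shows that a determinant formed from them is non-zero, estimates them, and applies a linear independence criterion from [2]. The determinant is handled by an explicit factorization, which occupies all of Section 4 of [3].

Later work on related families of functions avoids evaluating such determinants. Kawashima and Poëls [8], David, Hirata-Kohno and Kawashima [4], and Kawashima [6] study the kernels of formal integration maps instead.

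The simplest previous approach I know is the general form of this method in Kawashima's 2026 paper [7, §§4–6]. It identifies a common kernel with the image of an adjoint differential operator. It then shows that the determinant is constant and reduces it to a smaller one. Given Rodrigues operators satisfying suitable degree conditions, non-vanishing becomes equivalent to the linear independence of the functions over $K(z)$. That independence must be supplied separately, and the estimates and the criterion of [2] are still needed.

### What is new

The contribution of this paper is the proof, and chiefly the non-vanishing argument of Lemma 3. We work throughout with a single sequence of numbers, the partial sums of $L$. No determinant, differential operator, integration map, functional independence theorem or independence criterion is used. Beyond elementary facts, the only inputs are the product formula and the prime number theorem. Sections 2 and 3 contain the entire proof.

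Several ingredients have precedents.

- Our linear forms are those of [3], written differently (Remark 1).
- Applying a difference operator to weighted partial sums is the principle of the sequence transformations of Levin [9] and Weniger [13].
- Prévost [11] used rational approximations to tails of series in irrationality proofs.
- The comparison of extreme poles is Abramov's argument from the theory of rational summation [1].

## 2. The linear forms

Put $z_i=\alpha_i/\beta$. These numbers are distinct and non-zero. Let $E$ be the shift on sequences, $(Ey)_k=y_{k+1}$. We first recall a textbook fact.

**Lemma 1.** *Let $g\ge1$, and consider the sequences $y_k=\sum_{i=1}^m p_i(k)z_i^k$ with $p_i\in K[X]$ of degree $<g$.*

*(a) They are annihilated by $\prod_i(E-z_i)^g$.*

*(b) For any $mg$ consecutive integers, the map sending $(p_1,\dots,p_m)$ to the values of $y$ at those integers is a bijection onto $K^{mg}$.*

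*Proof.* The operator $E-z$ sends $p(k)w^k$ to $\bigl(wp(k+1)-zp(k)\bigr)w^k$. It lowers the degree of $p$ by exactly one if $w=z\ne0$, killing constants, and preserves the degree if $w\ne z$. This proves (a).

If $y$ vanishes at $mg$ consecutive integers, then by (a) it vanishes at all later ones. If some $p_i\neq0$, the operator $(E-z_i)^{\deg p_i}\prod_{i'\ne i}(E-z_{i'})^g$ sends $y$ to a non-zero multiple of $z_i^k$, which never vanishes. This is a contradiction. So the linear map in (b) is injective, and it is bijective by dimension. ∎

Fix $\boldsymbol\lambda\ne0$, and define
$$R_i(X)=\sum_{j,s}\frac{\lambda_{ijs}}{(X+x_j)^s},\qquad u_k=\lambda_0+\sum_{t=1}^k\sum_{i=1}^mR_i(t)z_i^t\quad(k\ge0).$$
Thus $u_k\in K$, and $u_k\to L$ in $K_{v_0}$.

For an integer $n\ge1$, put $M=N(n+1)$ and
$$q(X)=\prod_j(X+x_j)^{r_j},\qquad W(X)=\frac{q(X+1)\cdots q(X+n)}{n!^{\rho}}=\prod_j\binom{X+x_j+n}{n}^{r_j}.$$
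Each $qR_i$ is a polynomial of degree $<\rho$. The polynomial $W$ has degree $\rho n$, and is positive and increasing on $[0,\infty)$.

Write $\prod_i(E-z_i)^{\rho n}=\sum_{k=0}^{Nn}a_kE^k$, so that $a_{Nn}=1$. Applying this operator to the sequence $W(k)u_k$ gives the numbers
$$\Lambda_l=\sum_{k=0}^{Nn}a_k\,W(k+l)\,u_{k+l}\in K\qquad(0\le l\le N).\tag{2}$$

The next lemma shows that we may advance every partial sum in (2) by $n$ steps. This will make $\Lambda_l$ small when $L$ is small.

**Lemma 2.** $\displaystyle\Lambda_l=\sum_{k=0}^{Nn}a_k\,W(k+l)\,u_{k+l+n}.$

*Proof.* We have
$$W(k)(u_{k+n}-u_k)=\sum_ip_i(k)z_i^k,\qquad p_i(X)=\sum_{t=1}^nz_i^t\,W(X)R_i(X+t).$$
Since $q(X+t)$ divides $W(X)$ for $1\le t\le n$, each $p_i$ is a polynomial of degree $<\rho n$. Apply Lemma 1(a). ∎

**Lemma 3.** *The numbers $\Lambda_0,\dots,\Lambda_N$ are not all zero.*

*Proof.* Suppose they are all zero. By Lemma 1(b), there are polynomials $p_i$ of degree $<\rho n$ such that
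$$W(k)u_k=\sum_ip_i(k)z_i^k\qquad(0\le k<Nn).$$
Both sides satisfy the monic recurrence $\sum_ka_ky_{k+l}=0$ for $0\le l\le N$, the left by assumption and the right by Lemma 1(a). So the equality extends to $k\le Nn+N=M$. With $S_i=p_i/W$, it reads
$$u_k=\sum_iS_i(k)z_i^k\qquad(0\le k\le M).\tag{3}$$

Substitute (3) into $u_k-u_{k-1}=\sum_iR_i(k)z_i^k$. We obtain
$$\sum_iF_i(k)z_i^k=0\quad(1\le k\le M),\qquad\text{where } F_i(X)=R_i(X)-S_i(X)+z_i^{-1}S_i(X-1).$$
Since $q(X)W(X)=q(X+n)W(X-1)$, each $qWF_i$ is a polynomial of degree $<\rho(n+1)$. As $M=m\rho(n+1)$, Lemma 1(b) shows that these polynomials are zero. Hence
$$R_i(X)=S_i(X)-z_i^{-1}S_i(X-1)\qquad(1\le i\le m).\tag{4}$$

Suppose some $S_i\neq0$. It vanishes at infinity, so it has a pole, and all its poles are rational. Choose a class modulo $\mathbb Z$ containing a pole, and let $\xi\le\eta$ be the smallest and largest poles in that class. Then $\xi$ is a pole of $S_i(X)$ but not of $S_i(X-1)$, and $\eta+1$ is a pole of $S_i(X-1)$ but not of $S_i(X)$. By (4), both are poles of $R_i$. This is impossible, because no two of the $x_j$ differ by a non-zero integer.

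So every $S_i$ is zero. Then (3) gives $\lambda_0=u_0=0$. Also (4) gives $R_i=0$, so every $\lambda_{ijs}=0$. This contradicts $\boldsymbol\lambda\neq0$. ∎

## 3. Proof of the theorem

By Lemma 3, choose $l$ with $\Lambda_l\ne0$. We clear the rational denominators in $\Lambda_l$, bound the result at every place, and apply the product formula. All error terms below refer to $n\to\infty$. They are effective and independent of $\boldsymbol\lambda$ and $l$.

**Denominators.** For $k\in\mathbb Z$, the denominator of $\binom{k+x_j+n}{n}$ divides
$$\mu_{j,n}=b_j^n\prod_{p\mid b_j}p^{\lfloor n/(p-1)\rfloor}\le\mu_j^n.$$
Indeed, if $p\nmid b_j$, then $x_j\in\mathbb Z_p$, and $\binom Xn$ maps $\mathbb Z_p$ into $\mathbb Z_p$. If $p\mid b_j$, use that $b_j^n\,n!\binom{k+x_j+n}{n}$ is an integer and that $\operatorname{ord}_p(n!)\le\lfloor n/(p-1)\rfloor$.

Let $\Delta$ be the least common multiple of the integers $b_j(t+x_j)$ for $1\le j\le d$ and $1\le t\le M$. Put
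$$D=\Delta^r\prod_j\mu_{j,n}^{r_j}.$$
For $0\le k\le M$, $1\le t\le M$ and $1\le s\le r_j$, both $DW(k)$ and $DW(k)/(t+x_j)^s$ are then positive integers, at most $DW(M)$.

Define the integer
$$B=2^{Nn}(1+NM)\,D\,W(M).$$
Since $\Delta$ divides $\operatorname{lcm}(1,\dots,b(M+1))$, the prime number theorem gives $\log\Delta\le bNn+o(n)$. Since $M+n+1=(N+1)(n+1)$, the binomial theorem gives
$$W(M)^{1/\rho}\le\binom{M+n+1}{n}\le N^n\Bigl(1+\frac1N\Bigr)^{(N+1)(n+1)}.$$
Together these bounds yield
$$B\le e^{Cn+o(n)}.\tag{5}$$

Put $B_v=\max(1,|B|_v)$, so that $\prod_vB_v=B$. The $v$-adic absolute value of a sum of at most $B$ terms is at most $B_v$ times that of its largest term.

**The places $v\ne v_0$.** Up to sign, $a_k$ is a sum of $\binom{Nn}{k}$ monomials of degree $Nn-k$ in $\boldsymbol z=(z_1,\dots,z_m)$. The partial sum $u_{k+l}$ consists of $\lambda_0$ and at most $NM$ terms $\lambda_{ijs}z_i^t/(t+x_j)^s$ with $t\le k+l$.

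Expand (2), counting integer coefficients as repeated terms. Then $D\Lambda_l$ is a sum of at most $B$ terms. Each is, up to sign, a coordinate of $\boldsymbol\lambda$ times a monomial in $\boldsymbol z$ of degree at most $M$. Therefore
$$|D\Lambda_l|_v\le B_v\,\|\boldsymbol\lambda\|_v\max(1,\|\boldsymbol z\|_v)^M.\tag{6}$$

**The place $v_0$.** Put $\theta=\|\boldsymbol z\|_{v_0}<1$, so that $\theta^{N+1}=e^{-\Omega}$. For $t\ge1$ we have $|(t+x_j)^{-1}|_{v_0}\le b(t+1)$. This is clear at an archimedean place. At a finite place it follows from $|y|_{v_0}\ge1/y$ for the positive integer $y=b_j(t+x_j)$.

Summing the tail $L-u_t$ now gives an effective constant $\gamma\ge1$, independent of $t$ and $\boldsymbol\lambda$, such that
$$|u_t|_{v_0}\le|L|_{v_0}+\gamma\,t^r\theta^t\,\|\boldsymbol\lambda\|_{v_0}\qquad(t\ge1).$$

By Lemma 2, $D\Lambda_l$ is also a sum of at most $B$ terms, each equal to $\pm u_{k+l+n}$ times a monomial in $\boldsymbol z$ of degree $Nn-k$, for some $0\le k\le Nn$. Since $\theta^{Nn-k}\theta^{k+l+n}\le e^{-\Omega n}$, we get
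$$|D\Lambda_l|_{v_0}\le B_{v_0}\,\gamma\,(M+n)^r\bigl(|L|_{v_0}+e^{-\Omega n}\|\boldsymbol\lambda\|_{v_0}\bigr).\tag{7}$$

**Conclusion.** We have $\prod_v\max(1,\|\boldsymbol z\|_v)=H(\boldsymbol\alpha,\beta)$, and the factor at $v_0$ is $1$. Multiply (7) by (6) for all $v\neq v_0$. As $D\Lambda_l\ne0$, the product formula gives
$$1\le\Bigl[\gamma\,(M+n)^r\,B\,H(\boldsymbol\alpha,\beta)^Me^{-\Omega n}\Bigr]\,H(\boldsymbol\lambda)\left(1+e^{\Omega n}\frac{|L|_{v_0}}{\|\boldsymbol\lambda\|_{v_0}}\right).$$
By (5), the square bracket is at most $e^{-Vn+o(n)}$. So for $0<\varepsilon<V$ there is an effective $n_0\ge1$, independent of $\boldsymbol\lambda$, such that
$$\frac{e^{(V-\varepsilon)n}}{H(\boldsymbol\lambda)}\le1+e^{\Omega n}\frac{|L|_{v_0}}{\|\boldsymbol\lambda\|_{v_0}}\qquad(n\ge n_0).\tag{8}$$
The left side tends to infinity with $n$, so $L\ne0$. This proves the linear independence.

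Finally, suppose $H(\boldsymbol\lambda)\ge H_0:=e^{(V-\varepsilon)n_0}$, and take
$$n=\left\lceil\frac{\log(2H(\boldsymbol\lambda))}{V-\varepsilon}\right\rceil\ge n_0.$$
The left side of (8) is at least $2$, so $|L|_{v_0}\ge e^{-\Omega n}\|\boldsymbol\lambda\|_{v_0}$. Since $n<1+\log(2H(\boldsymbol\lambda))/(V-\varepsilon)$, this gives (1). ∎

## 4. Remarks

**1. The determinant of [3].** Expanding the Padé approximants $P_l$ and $P_{l,i,j,s}$ of [3] in monomials gives
$$\beta^{Nn+l}\Lambda_l=\lambda_0P_l(\beta)+\sum_{i,j,s}\lambda_{ijs}P_{l,i,j,s}(\beta).$$
Lemma 3 thus says that the determinant of [3, Proposition 4.1] is non-zero at $\beta$. It replaces Section 4 of that paper.

**2. The term $rbN$.** This term of $C$ came only from bounding $r\log\Delta$. The same proof allows $r\kappa$ in its place whenever $\log\Delta\le\kappa n+o(n)$, and $H_0$ is effective if that error term is. This covers the variant in [3, Theorem 5.5], which retains the growth rate of the least common multiple.

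**3. General shifts.** The identity $\Phi_s(x,z)=z(x+1)^{-s}+z\Phi_s(x+1,z)$ shows that the $K$-span of the numbers in the theorem depends only on the shifts modulo $\mathbb Z$. Linear independence therefore holds for any rational shifts that are distinct modulo $\mathbb Z$ and are not negative integers.

**4. Periodic coefficients.** For $w\in K[X]$ of degree $<m$, write
$$\frac{w(X)}{\prod_i(X-\alpha_i)}=\sum_i\frac{c_i(w)}{X-\alpha_i}=\sum_{k\ge0}\frac{f_k(w)}{X^{k+1}}.$$
Then $f_k(w)=\sum_ic_i(w)\alpha_i^k$, and so
$$\sum_{k\ge0}\frac{f_k(w)\,\beta^{-k-1}}{(k+x_j+1)^s}=\sum_i\frac{c_i(w)}{\alpha_i}\,\Phi_s(x_j,\alpha_i/\beta).$$
The map $w\mapsto(c_i(w)/\alpha_i)_i$ is a linear bijection onto $K^m$. Hence, if $V>0$ and $w$ runs through a basis, the series on the left are linearly independent over $K$, together with $1$. This recovers [3, Theorem 2.6], which includes the case of periodic coefficients.

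## References

Statement numbers refer to the arXiv versions.

1. S. A. Abramov, *The summation of rational functions*, USSR Comput. Math. Math. Phys. **11** (1971), no. 4, 324–330.
2. S. David, N. Hirata-Kohno, M. Kawashima, *Linear forms in polylogarithms*, arXiv:2010.09167.
3. S. David, N. Hirata-Kohno, M. Kawashima, *Linear independence criteria for generalized polylogarithms with distinct shifts*, Acta Arith. **206** (2022), 127–169; arXiv:2202.13931.
4. S. David, N. Hirata-Kohno, M. Kawashima, *Linear independence of values of hypergeometric functions and arithmetic Gevrey series*, arXiv:2511.06534.
5. M. Hata, *On the linear independence of the values of polylogarithmic functions*, J. Math. Pures Appl. **69** (1990), 133–173.
6. M. Kawashima, *Hermite's approach to Abelian integrals revisited*, arXiv:2511.07828.
7. M. Kawashima, *Linear independence of periods related to polylogarithms*, arXiv:2605.17756.
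8. M. Kawashima, A. Poëls, *On the linear independence of $p$-adic polygamma values*, arXiv:2410.06789.
9. D. Levin, *Development of non-linear transformations for improving convergence of sequences*, Internat. J. Comput. Math. **3** (1973), 371–388.
10. E. M. Nikishin, *On irrationality of the values of the functions $F(x,s)$*, Mat. Sb. **109** (1979), 410–417.
11. M. Prévost, *A new proof of the irrationality of $\zeta(2)$ and $\zeta(3)$ using Padé approximants*, J. Comput. Appl. Math. **67** (1996), 219–235.
12. G. Rhin, P. Toffin, *Approximants de Padé simultanés de logarithmes*, J. Number Theory **24** (1986), 284–297.
13. E. J. Weniger, *Nonlinear sequence transformations for the acceleration of convergence and the summation of divergent series*, Comput. Phys. Rep. **10** (1989), 189–371.
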